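# Exact threshold and critical scaling of entanglement in an open Bose-Hubbard ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dynamical transition of an antisymmetric condensate in a three-site ring with one lossy site, at large atom number $N$ and for every loss rate $\gamma$. The critical value of $g=UN$ is the positive root of $g^3=\gamma^2(2J-g)$. The largest quantum Fisher information reached at any time is of order $N$ below this threshold, $N^{4/3}$ at it, and $N^2$ above it. We obtain the limiting dynamics in the critical window and above threshold. For rings of any odd length $M$, we prove Heisenberg scaling for $g>16J$ and find a threshold proportional to $\gamma^{2/M}$ at weak loss. All results are proved for the full master equation.

## I. Introduction

Removing atoms from one site of an optical lattice can leave the remaining atoms in a macroscopic superposition. Kordas, Wimberger and Witthaut [1] found this in simulations of a triple well with 60 atoms. For $\gamma=0.2J$ they located a mean-field bifurcation numerically at $UN=0.4J$, and for longer rings they fitted a two-parameter formula for the critical interaction. Their semiclassical argument does not address coherence, so it leaves open whether the entanglement has a sharp transition and how it scales with $N$.

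Bychek, Maksimov and Kolovsky [2] later studied the threshold and slow decay of the antisymmetric state in a linear trimer. Ceulemans *et al.* [3] analyzed a dark-soliton transition in long chains. Both works use numerical stability analysis and truncated Wigner dynamics.

In the closed double well, unstable points produce cat states [4], the Fisher information reflects classical stability [5], and the critical ground state scales anomalously [6]. The rigorous long-time correspondence theorems for Lindblad equations in [7] assume nondegenerate noise, which one lossy site does not provide.

Here we determine the transition of the many-body state without truncation or fitting. Section II introduces the model. Section III gives the threshold and the three scaling regimes of the trimer, and Sec. IV gives the limit laws. Longer rings are treated in Sec. V. The appendices contain the proofs.

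## II. Particle loss and mirror symmetry

We consider a ring with sites $j\in\mathbb Z_M$ and loss at $j=0$. In units $\hbar=J=1$,

$$
\begin{aligned}
\hat H&=-\sum_j(\hat a_{j+1}^\dagger \hat a_j+\mathrm{h.c.})+\frac U2\sum_j\hat a_j^{\dagger2}\hat a_j^2,\\
\partial_t\hat\rho&=-i[\hat H,\hat\rho]+\gamma\big(\hat a_0\hat\rho\hat a_0^\dagger-\tfrac12\{\hat n_0,\hat\rho\}\big).
\end{aligned}\tag{1}
$$

Initially exactly $N$ atoms occupy one orbital. Unless stated otherwise, $M$, $\gamma>0$ and $g=UN>0$ are fixed as $N\to\infty$. Constants $c,C>0$ do not depend on $N$ or $t$, and $\asymp$ means equality up to such factors. We write $\kappa=\gamma/2$.

The reflection $\hat\Pi:j\mapsto-j$ commutes with $\hat H$ and $\hat a_0$, so it is a strong symmetry [8]. An even or odd initial orbital therefore gives $\hat\Pi\hat\rho(t)=\pm\hat\rho(t)$ at all times.

Let $\hat Z=\sum Z_{jk}\hat a_j^\dagger\hat a_k$ be a reflection-odd observable with $\|Z\|\le1$. It maps the support of $\hat\rho$ into its kernel. The quantum Fisher information for the phase shift $e^{-i\varphi\hat Z/2}$ is thus

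$$F(t)=\langle\hat Z^2\rangle_t.\tag{2}$$

This consequence of symmetry is due to Frérot and Roscilde [9]. A parity measurement attains (2) as $\varphi\to0$, because $\langle\hat\Pi\rangle_\varphi=\pm\langle\cos\varphi\hat Z\rangle$. Unentangled atoms have $F\le N$, and $F\ge cN^2$ implies entanglement among a macroscopic number of atoms [10].

The mean-field amplitudes $z_j\sim\sqrt U\hat a_j$ obey

$$i\dot z_j=-(\Delta z)_j+|z_j|^2z_j-i\kappa\delta_{j0}z_0,\qquad(\Delta z)_j=z_{j+1}+z_{j-1}.\tag{3}$$

Denote this flow by $\Phi_t$, and split $z=o+w$ into its odd and even parts. The norm $r=|z|^2$ satisfies $\dot r=-\gamma|z_0|^2$.

For odd $M$, a *dark state* $\psi$ will mean a maximizer of $\mathcal E(z)=-\bar z\cdot\Delta z+\frac12\sum|z_j|^4$ among odd vectors with $r=g$. It can be chosen real, and it solves $\mu\psi=-\Delta\psi+\psi^3$. The *dark condensate* has all atoms in the orbital $\psi/\sqrt g$.

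In the rotating frame, an even perturbation $p+iq$ of $\psi$ evolves with the matrix

$$A=\begin{pmatrix}-\kappa P&-L_-\\ L_+&-\kappa P\end{pmatrix},\qquad L_-=\mu+\Delta-\psi^2,\quad L_+=\mu+\Delta-3\psi^2.\tag{4}$$

Here $P$ projects on the lossy site, and all operators act on even vectors. We call $A$ *stable* if all its eigenvalues have negative real part.

## III. Decay in the open triple well

### A. The threshold

For $M=3$ put $u=g/2$. Then $\psi_{\pm1}=\pm\sqrt u$ and $\mu=1+u$, and the dark condensate is the state $|\Psi_-\rangle$ of [1]. In the coordinates $\big((z_1+z_{-1})/\sqrt2,\ z_0\big)$,

$$L_-=\begin{pmatrix}2&\sqrt2\\ \sqrt2&1+u\end{pmatrix},\qquad L_+=\begin{pmatrix}2-2u&\sqrt2\\ \sqrt2&1+u\end{pmatrix}.$$

The characteristic polynomial of $A$ is

$$\lambda^4+2\kappa\lambda^3+(\kappa^2+u^2-2u+9)\lambda^2+4\kappa(3-2u)\lambda+4[(1-u)\kappa^2-u^3].\tag{5}$$

The first column of its Routh array is

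$$1,\quad2\kappa,\quad\kappa^2+u^2+2u+3,\quad\frac{4\kappa(\kappa^2+9-u^2)}{\kappa^2+u^2+2u+3},\quad4[(1-u)\kappa^2-u^3].$$

Restoring $J$, the last entry changes sign at the unique root $g_c\in(0,2J)$ of

$$\boxed{g_c^3=\gamma^2(2J-g_c).}\tag{6}$$

For $g<g_c$ all entries are positive, so $A$ is stable. At $g_c$ there is a simple zero eigenvalue, and the remaining cubic factor is stable. For $g>g_c$ there is exactly one sign change, so exactly one eigenvalue $\lambda$ has positive real part, and it is real and simple. The case $u^2=\kappa^2+9$ follows by continuity.

For $\gamma=0.2J$, Eq. (6) gives exactly $g_c=0.4J$, the value found numerically in [1]. At weak loss $g_c\simeq(2J\gamma^2)^{1/3}$, and at strong loss $g_c\to2J$.

### B. Transition to macroscopic entanglement

In the trimer we take $\hat Z=\hat n_1-\hat n_{-1}$.

**Theorem 1.** *For the dark condensate of the trimer and every $\gamma>0$,*

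$$
\sup_{t\ge0}F(t)\asymp\begin{cases}N,&g<g_c,\\ N^{4/3},&g=g_c,\\ N^2,&g>g_c.\end{cases}\tag{7}
$$

*For $g<g_c$, the mean number of atoms in the even modes is bounded uniformly in $N$ and $t$. Uniformly for $g$ near $g_c$,*

$$\sup_{t\ge0}F(t)\le C\big[N^{4/3}+(g-g_c)^2N^2\big].\tag{8}$$

Thus no waiting time produces macroscopic entanglement of this kind below threshold. By (8), the transition is continuous.

Every quantum-jump trajectory has $\langle\hat Z\rangle=0$, so the entanglement parameter of [1] equals $F-\langle\hat n_1+\hat n_{-1}\rangle$. Its maximum is therefore also of order $N^{4/3}$ at threshold and $N^2$ above it.

## IV. Semiclassical limit laws

Let $\mathbb E_t$ and $\mathbb P_t$ refer to $z=\sqrt U\alpha$, distributed with the Husimi density $\pi^{-M}\langle\alpha|\hat\rho(t)|\alpha\rangle$. For test functions invariant under a global phase, Eq. (1) gives exactly

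$$\frac{d}{dt}\mathbb E_tf=\mathbb E_t\mathcal Gf,\qquad\mathcal Gf=\dot f+U\Big[\gamma\partial_0\bar\partial_0+\frac i2\sum_j(z_j^2\partial_j^2-\bar z_j^2\bar\partial_j^2)\Big]f.\tag{9}$$

The dot is the derivative along (3), including any explicit time dependence. The second-order term is indefinite, so (9) does not define a diffusion process. However, the Husimi density is nonnegative, so pointwise inequalities for $\mathcal Gf$ still bound averages. All our estimates use this fact.

Write $\mathcal Z(z)=\bar z\cdot Zz$. For $g>g_c$, let $e$ and $\ell$ be right and left eigenvectors of $A$ for $\lambda$, with $\ell e=1$. Modulo the global phase, the unstable manifold of $\psi$ has a parametrization [11]

$$\Gamma(x)=\psi+xe+O(x^2),\qquad\Phi_t\Gamma(x)=\Gamma(e^{\lambda t}x).$$

**Theorem 2.** *Consider the dark condensate of the trimer.*

*(a) Let $t_*=2\big[(3-g_c)^2N/(\gamma g_c^2)\big]^{1/3}$ and $g=g_c+2\nu g_c/(\gamma t_*)$, with $\nu\in\mathbb R$ fixed. For each $\tau>0$,*

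$$\frac{F(t_*\tau)}{Nt_*}\longrightarrow\frac{\gamma}{g_c(3-g_c)^2}\,\mathbb E X_\tau^2>0,\tag{10}$$

*where $B$ is a standard Brownian motion and*

$$dX=XY\,d\tau+dB,\qquad dY=-X^2d\tau,\qquad(X_0,Y_0)=(0,\nu).\tag{11}$$

*(b) Let $g>g_c$ and $t=(2\lambda)^{-1}\ln(N/g)+\tau$, with $\tau\in\mathbb R$ fixed. The distribution of $\hat Z/N$ converges, with all moments, to that of*

$$g^{-1}\mathcal Z\big(\Gamma(\sigma e^{\lambda\tau}G)\big),\qquad\sigma^2=\frac{|\ell|^2}{4}+\frac{\gamma|\ell P|^2}{8\lambda}.\tag{12}$$

*Here $G$ is a standard Gaussian, and $P$ acts on both $p$ and $q$. The limit has positive variance.*

Equation (11) explains the exponent $4/3$. At threshold the imbalance $X$ diffuses freely, until the loss it causes lowers the effective interaction $Y$ and restores stability. This takes a time of order $N^{1/3}$.

Part (b) is a many-body counterpart of the classical laws for noise-induced escape from an unstable point [12]. By (2), the entire variance of (12) is available for interferometry.

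## V. Decay in extended lattices

### A. Formation of macroscopic superpositions

Let $F^*(t)$ be the maximum of (2) over all admissible $Z$.

**Theorem 3.**

*(a) Start from a dark condensate. If $\psi$ is a nondegenerate maximizer up to phase and $A$ is stable, then for each $s<1$ we have $F^*(t)\le CN$ for $t\le N^s$.*

*(b) Start from a dark condensate. If the largest real part $\lambda$ of the eigenvalues of $A$ is positive, then $F^*(T)\ge cN^2$ at a time $T=(2\lambda)^{-1}\ln N+O(\ln\ln N)$.*

*(c) Start from any even orbital, on a ring of any length. Then $\sup_tF^*(t)\le CN$ for every $g$.*

Part (c) covers the band-edge orbital $(-1)^j$ used in [1] for $M=50$. For that state, $\langle(\hat n_j-\hat n_{-j})^2\rangle=O(N)$ at all times. This does not contradict simulations at fixed filling, since $C$ can be very large. It does show that the critical interaction fitted there is not a large-$N$ threshold for mirror-asymmetric breathers.

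### B. Critical interaction strength

A true threshold exists for the dark condensate. At small $g$ its orbital is the band-edge standing wave $(-1)^j\sqrt{2/M}\sin(\pi j/M)$.

Define positive numbers by $\beta_0=1$ and

$$S_p=\frac14\sum_{i+j+k=p-1}\beta_i\beta_j\beta_k,\qquad\beta_p=\frac{S_p}{2\cos\frac\pi M-2\cos\frac{(2p+1)\pi}M}\quad(1\le p\le M-2).\tag{13}$$

**Theorem 4.** *Let $M\ge3$ be odd.*

*(a) For every $\gamma>0$, Theorem 3(a) applies for all sufficiently small $g$, and Theorem 3(b) applies for all $g>16$.*

*(b) There are $g_0,\gamma_0>0$, depending on $M$, such that for $\gamma<\gamma_0$ the interval $(0,g_0)$ contains exactly one transition. Theorem 3(a) applies below it and Theorem 3(b) above it. It lies at*

$$g_c=\frac M2\left(\frac{\gamma^2}{M^3S_{M-1}}\right)^{1/M}\big[1+O(\gamma^{2/M})\big].\tag{14}$$

For $M=3$, $S_2=1/16$ and (14) agrees with (6). The exponent reflects a competition. Loss pins the node of the standing wave, while the Peierls-Nabarro potential [13] pushes it away, and this potential first appears at order $g^{M-1}$.

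## VI. Conclusions and outlook

The bifurcation observed in [1] is a sharp transition of the quantum state. We have found its exact location, its critical exponent and its limit laws, and have shown that both phases occur in every odd ring.

Three limitations remain. We have not proved that the two branches of the superposition settle on stationary single-site breathers. For $M\ge5$, further stability changes at intermediate $g$ are not excluded. Finally, Eq. (2) requires a definite reflection parity, which would be degraded by dephasing, by loss at other sites, or by an unknown parity of the initial atom number.

## Appendix A: Husimi function dynamics

Equation (9) follows from the correspondences $\hat a\hat\rho\to(\alpha+\partial_{\bar\alpha})Q$ and $\hat a^\dagger\hat\rho\to\bar\alpha Q$ and their adjoints [14]. Integration by parts is allowed because the Husimi density $Q$ is a polynomial times a Gaussian. The ordering correction to the drift generates a global phase and drops out.

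We use four elementary facts.

**(H1)** Given the atom number $n$, the variable $r/U$ has a gamma distribution of shape $n+M$. Since $n$ only decreases, $\mathbb P_t(r>r_0)$ is nonincreasing in $t$. Also $\mathbb E_t[(1+r)^k;\,r>g+\epsilon]\le C_ke^{-cN\epsilon^2}$ for $0<\epsilon\le1$. We therefore cut off test functions at large $r$ without further comment.

**(H2)** Reordering operators gives $U^k\langle\hat Z^k\rangle=\mathbb E_t\mathcal Z^k+O(1/N)$, uniformly in $t$. Moreover $|\mathcal Z|\le2|o||w|$.

**(H3)** Initially, the components of $z$ orthogonal to the occupied orbital are independent complex Gaussians of variance $U$. The squared modulus of the remaining component is $U$ times a gamma variable of shape $N+1$.

**(H4)** For smooth $f$ and bounded $s$, we have $\mathbb E_{t+s}f=\mathbb E_t(f\circ\Phi_s)+O(1/N)$. This follows by applying (9) to the transported function.

Near a dark state we use the chart $\xi=e^{-i\vartheta}z-\psi$, where $\vartheta=\arg(\psi\cdot z)$. Its even part is $\zeta=e^{-i\vartheta}w$, regarded as the real vector $(p,q)$. Let $\chi$ be a cutoff in this chart that equals one near $\xi=0$. Let $d$ be the distance to the phase orbit of $\psi$, capped at one.

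At $\xi=0$, the bracket in (9) acts on quadratic functions of $\zeta$ as $\frac\gamma4(\partial_{p_0}^2+\partial_{q_0}^2)+\frac12\sum\psi_j^2\partial_{p_j}\partial_{q_j}$. It therefore maps $\zeta\zeta^\top$ to

$$D=\tfrac14(\gamma P-A-A^\top).\tag{A1}$$

Fix a smooth nondecreasing function $\Theta$ that equals $x$ on $[0,1]$ and is constant on $[2,\infty)$.

**Lemma.** *Let $R\ge0$ be smooth and possibly time dependent. Suppose $\delta\le1$ and that $\{R\le2\delta\}$ lies in a fixed compact part of the chart. Suppose that on this set*

$$\dot R\le\omega(t)R,\qquad|\nabla R|^2\le B(t)R,\qquad|\nabla^2R|\le B(t),$$

*with $\omega\ge0$ and $B\ge1$. Extend $\tilde R=\delta\Theta(R/\delta)$ by its constant value. Then $I_k=\mathbb E_t\tilde R^k$ satisfies*

$$\frac{dI_k}{dt}\le C_k(\omega I_k+UBI_{k-1}),\tag{A2}$$

*with $C_k$ independent of $\delta$.*

*Proof.* Since $x\Theta'(x)\le C\Theta(x)$, the derivative of $\tilde R^k$ along the flow is at most $C_k\omega\tilde R^k$. Its first and second spatial derivatives are bounded by $C_kB\tilde R^{k-1}$. Insert these bounds in (9). ∎

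## Appendix B: The trimer below and at threshold

### 1. Local coordinates

Let $A(r)$ be the matrix (4) with $g$ replaced by $r$. Reflection acts as $\zeta\mapsto-\zeta$, so $\dot\zeta=A(r)\zeta+O(|\zeta|^3)$.

At $u=g_c/2$, the null vector $e=(p,q)$ is

$$p=\big(1,-\sqrt2(1-u)\big),\qquad q=-\sqrt{u(1-u)}\,(1,-\sqrt2).$$

The left null vector is $\ell=(q,p)/(2p\cdot q)$. One finds $|Pe|^2=2(1-u)$ and $(2p\cdot q)^2=4u(1-u)(3-2u)^2$. Together with (5) and (A1), this gives

$$\lambda_1:=\frac{d\lambda}{dr}=\frac\gamma{2g_c},\qquad\gamma_1:=\gamma|Pe|^2=\gamma(2-g_c),\qquad\sigma_c^2:=\ell D\ell^\top=\frac\gamma{4g_c(3-g_c)^2}.$$

Put $y=r-g_c$. The smooth spectral splitting of $A(r)$ decomposes $\zeta$ into a critical coordinate $x$, equal to $\ell\zeta$ at $y=0$, and a stable part $v\in\mathbb R^3$. Since $\dot r=O(|\zeta|^2)$, the $r$-dependence of the splitting adds only cubic terms. In a suitable Euclidean norm for $v$,

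$$
\begin{aligned}
\dot x&=(\lambda_1y+O(y^2))x+O(|\zeta|^3),\\
\dot y&=-\gamma_1x^2+O(|y|x^2+|x||v|+|v|^2),\\
\tfrac{d}{dt}|v|^2&\le-c|v|^2+C|v||\zeta|^3.
\end{aligned}\tag{B1}
$$

### 2. Upper bounds for all times

**A Lyapunov function near the dark states.** We construct a smooth phase-invariant $V\asymp|w|^2$ and constants $\delta_0,\epsilon_0>0$ such that

$$\dot V\le-c\epsilon|w|^2+C\epsilon|z_0|^2\,\mathbf 1_{y>-\epsilon}\tag{B2}$$

whenever $|w|\le\delta_0$, $y\le2\epsilon$ and $0<\epsilon\le\epsilon_0$.

Near $y=0$, take $V=e^{Kr}(x^2+|v|^2)$. Because $Pe\neq0$, we have $|\zeta|^2\le C(|z_0|^2+|v|^2)$. The exponential contributes $-K\gamma|z_0|^2V$ to $\dot V$. For large $K$ and then small $\delta_0$, this term and $-c|v|^2$ absorb the quartic errors. What remains is

$$e^{-Kr}\dot V\le2(\lambda_1y+O(y^2))x^2-c|v|^2.$$

This gives (B2) directly for $y\le-\epsilon$. For $|y|\le2\epsilon$, use the bound on $|\zeta|^2$ once more.

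For $r$ in a compact subset of $(0,g_c)$, take a smooth family of quadratic Lyapunov forms of the stable matrices $A(r)$. Near $r=0$, take a Hermitian Lyapunov form of the linear equation for $w$. Join these forms by a partition of unity in $r$, which adds only $O(|w|^4)$ to $\dot V$. Outside the tube, join to $|w|^2$. This proves (B2).

For $g$ near $g_c$, set $\epsilon=\max(|g-g_c|,N^{-1/3})$. Choose a nondecreasing $h(r)$ with $0\le h\le C\epsilon^2$ and bounded $h''$, whose slope on $-\epsilon\le y\le2\epsilon$ is a large multiple of $\epsilon$. Then $\dot h=-\gamma h'|z_0|^2$ cancels the last term of (B2). For fixed $g<g_c$, set instead $\epsilon=\min(\epsilon_0,(g_c-g)/2)$ and $h=0$.

In both cases $W_0=V+h$ satisfies $\dot W_0\le-c\epsilon|w|^2$ on the part $|w|\le\delta_0$ of the ball $\mathcal B=\{r\le g+\epsilon\}$.

**Extension to the whole ball.** On the limit set of any orbit, $r$ is constant. There $z_0\equiv0$, and (3) forces $w\equiv0$. Hence $w\to0$ along every orbit.

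Choose $\delta_1$ so that $\{V\le2\delta_1\}$ lies in the tube, and reduce $\epsilon_0$ so that $h\le\delta_1/4$. By compactness, every orbit in $\mathcal B$ enters $\{V<\delta_1/4\}$ before a time $T\ge1$ that is independent of $\epsilon$. Afterwards $W_0\le\delta_1/2$.

An orbit starting with $V>\delta_1$ thus lowers $W_0$ by at least $\delta_1/2$ within time $T$. An orbit starting with $V\le\delta_1$ stays in the tube, where the local inequality can be integrated using $|\dot w|\le C|w|$. In both cases,

$$W_0\circ\Phi_T-W_0\le-c\epsilon|w|^2.$$

The left side is $\dot W$ for $W=\int_0^TW_0\circ\Phi_s\,ds$. This function has uniformly bounded first and second derivatives, and $c|w|^2\le W\le C(|w|^2+\epsilon^2)$.

**The quantum estimate.** By (H1), the complement of $\mathcal B$ contributes $O(1/N)$ at all times. Equation (9) therefore gives

$$\frac d{dt}\mathbb E_tW\le-c\epsilon\,\mathbb E_tW+C(\epsilon^3+N^{-1}).$$

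With (H3), this yields $\sup_t\mathbb E_t|w|^2\le C\epsilon^2$, and (H2) proves (8).

When $h=0$, the terms $\epsilon^2$ and $\epsilon^3$ are absent, so $\sup_t\mathbb E_t|w|^2\le C/N$. The even modes then hold $\mathbb E_t|w|^2/U-2=O(1)$ atoms, and $F\le CN$. Since $F(0)=N$, the subcritical part of Theorem 1 follows.

### 3. The critical window

Set $R=\gamma_1x^2+\lambda_1y^2+|v|^2$. The terms proportional to $yx^2$ cancel in $\dot R$, so

$$\dot R\le-c|v|^2+C(R|v|+R^2)\le CR^2.$$

Apply the Lemma with $\delta=N^{-1/3}$, $\omega=C\delta$ and constant $B$. For $t\le\tau_0t_*$, induction gives $I_k\le C_kN^{-2k/3}$. Hence $\mathbb P_t(R>\delta)$ is smaller than every power of $N$, and all moments of $N^{1/3}d$ are bounded.

Next, $\mathcal G(\chi|v|^2)\le-c\chi|v|^2+C(d^6+N^{-1})$. It follows that $\mathbb E_t\chi|v|^2=O(1/N)$.

The definition of $t_*$ means $U\gamma_1\lambda_1\sigma_c^2t_*^3\to1$. Put $X=x/\sqrt{U\sigma_c^2t_*}$ and $Y=\lambda_1t_*y$. In the bracket of (9), the coefficient of $\partial_y^2$ is $\gamma|z_0|^2$, and that of $\partial_x\partial_y$ is odd in $\zeta$. Both vanish at $\zeta=0$. For smooth compactly supported $f(X,Y)$, Eq. (B1) thus gives

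$$\frac d{d\tau}\mathbb E_{t_*\tau}(\chi f)=\mathbb E_{t_*\tau}\Big[\chi\big(XY\partial_X-X^2\partial_Y+\tfrac12\partial_X^2\big)f\Big]+O(N^{-1/6}).$$

The largest error is $N^{2/3}\mathbb E_t(\chi|x||v|)$.

The laws of $(X,Y)$ are tight and equicontinuous in $\tau$. Every limit point solves the Fokker-Planck equation of (11), starts at $(0,\nu)$, and has locally bounded moments.

We now use the superposition principle [15]. It states that a weakly continuous probability solution of a Fokker-Planck equation, with coefficients integrable in time against that solution, consists of the marginals of a solution to the corresponding martingale problem. Since (11) has locally Lipschitz coefficients, that solution is unique. The laws therefore converge, together with their moments.

Finally, $\mathcal Z=2\sqrt{g_c}\,x+O(|v|+d^2)$, and (H2) gives (10). The identity $\frac d{d\tau}\mathbb EX^2=1+2\mathbb EX^2Y$ excludes a zero of $\mathbb EX^2$ at $\tau>0$. This proves Theorem 2(a) and, with (8), the critical part of Theorem 1.

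## Appendix C: Growth of fluctuations

### 1. Unstable dark states

Write $\dot\xi=\mathcal A\xi+O(|\xi|^2)$. The even block of $\mathcal A$ is $A$. In the odd block the norm is conserved, and at fixed norm the flow is Hamiltonian with a semidefinite Hessian, because $\psi$ is a maximizer. That block thus has purely imaginary spectrum.

By the Jordan form, there is an integer $b\ge0$ with

$$\|e^{\mathcal At}\|\asymp\|e^{At}\|\asymp\Lambda(t):=(1+t)^be^{\lambda t}.$$

Put $a(t)=\sqrt U\Lambda(t)$. For a final time $T$, define

$$R=|e^{\mathcal A(T-t)}\xi|^2+\int_t^Te^{3\lambda(T-s)/2}|e^{\mathcal A(s-t)}\xi|^2ds.$$

This form is nonincreasing along the linear flow, and

$$ce^{3\lambda(T-t)/2}|\xi|^2\le R\le C\Lambda(T-t)^2|\xi|^2.$$

The nonlinear part of $\dot R$ is at most $C\Lambda(T-t)R^{1/2}|\xi|^2$. The Lemma therefore applies with a fixed $\delta$ and

$$\omega=C\Lambda(T-t)e^{-3\lambda(T-t)/2},\qquad B=C\Lambda(T-t)^2.$$

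Here $\int_0^T\omega\le C$, $\int_0^TUB\le Ca(T)^2$ and $I_k(0)\le C_ka(T)^{2k}$. Induction in (A2), evaluated at $t=T$, and Hölder's inequality give

$$\mathbb E_Td^k\le C_ka(T)^k\qquad\text{for all }T\ge0.\tag{C1}$$

For a unit row vector $\ell$, apply (9) to $f=\chi\,(\ell e^{A(T-t)}\zeta)^2$:

$$\mathcal Gf=U\ell e^{A(T-t)}De^{A^\top(T-t)}\ell^\top+O\big(\Lambda(T-t)^2(d^3+Ud)\big).$$

By (C1), the integrated error is $O(a(T)^3)$. The initial covariance of $\zeta$ is $U/2$ times the identity. Inserting (A1) and integrating yields

$$\mathbb E_T\chi(\ell\zeta)^2=\frac U4\Big[1+|\ell e^{AT}|^2+\gamma\int_0^T|\ell e^{As}P|^2ds\Big]+O(a(T)^3).$$

Choose $\ell$ with $|\ell e^{AT}|=\|e^{AT}\|$. Let $Z$ exchange $\psi/\sqrt g$ with the even unit vector represented by $\ell$, and vanish on their orthogonal complement. Then $\mathcal Z=2\sqrt g\,\ell\zeta+O(d^2)$, so

$$\mathbb E_T\mathcal Z^2\ge ca(T)^2-Ca(T)^3.$$

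Choosing $T$ so that $a(T)$ is a small fixed constant proves Theorem 3(b).

### 2. The limit law above threshold

In the trimer, $b=0$. Take $e,\ell$ as in Sec. IV, put $x=\ell\zeta$, and fix a small $a=a(T)$. For $f=\chi\exp(ikx/a(t))$ and $t\le T$,

$$\mathcal Gf=-\tfrac12k^2\,\ell D\ell^\top e^{-2\lambda t}f+O\big(d+(d^2+U)/a(t)\big).$$

The error has mean $O(a(t))$ by (C1). Since $\frac12|\ell|^2+\ell D\ell^\top/(2\lambda)=\sigma^2$, integration gives

$$\mathbb E_Tf=e^{-k^2\sigma^2/2}+O(a)+o(1)\qquad(N\to\infty).$$

The remaining eigenvalues of $\mathcal A$ have nonpositive real part. In a suitable norm, $\xi'=\xi-xe$ therefore satisfies $\mathcal G(\chi|\xi'|^2)\le\lambda\chi|\xi'|^2+C(d^3+U)$. Hence $\mathbb E_T\chi|\xi'|^2\le Ca^3+o(1)$.

Let $N\to\infty$ and then $a\to0$. Then $x/a$ converges in law to $\sigma G$, and the distance from $\psi+\xi$ to $\Gamma(x)$ is $o(a)$ in probability.

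Now use (H4) over the $N$-independent time $s=\lambda^{-1}\ln(1/a)+\tau$. Orbits starting within $Ka$ of $\psi$ obey $|\xi(t)|\le CKae^{\lambda t}$ until a bounded time before $s$. This bound has an integral that is bounded uniformly in $a$. By Gronwall's inequality, two such orbits separate by at most a factor $C_K/a$.

The final point is thus within $o(1)$ of $\Gamma(e^{\lambda\tau}x/a)$ in probability. With (H2), this proves (12).

It remains to check that the variance is positive. We have $\mathcal Z(\Gamma(x))=2\sqrt g\,p_sx+O(x^2)$, where $e=(p_s,p_0,q_s,q_0)$ in the coordinates of Sec. III. If $p_s=0$, the eigenvalue equations give

$$q_0=-\sqrt2q_s,\qquad\lambda q_s=\sqrt2p_0,\qquad(\lambda+\kappa)q_0=\mu p_0,$$

which force $e=0$. So $p_s\ne0$, and Theorem 2(b) is proved. Since $F\le N^2$, Theorem 1 is complete.

### 3. Stable dark states

Let $V(\zeta)$ be a quadratic Lyapunov form of $A$, and set

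$$R=V+\mathcal E(\psi)-\mathcal E(o)+\mu(|o|^2-g)+K(|o|^2-g)^2.$$

Nondegeneracy gives $R\asymp|\xi|^2$ for large $K$. The function $R-V$ is conserved when $w=0$ and has gradient $O(|\xi|)$. Since $w$ changes $\dot o$ only by $O(|w|^2)$, locally

$$\dot R\le-c|\zeta|^2+C|\xi||\zeta|^2\le0.$$

The Lemma gives $I_k\le C_k((1+t)/N)^k$. Hence $\mathbb P_t(\chi\neq1)=O(1/N)$ for $t\le N^s$. Finally,

$$\mathcal G(\chi V)\le-c\chi V+C/N+C\,\mathbf 1_{\chi\ne1}.$$

Thus $\mathbb E_t|w|^2=O(1/N)$, and (H2) proves Theorem 3(a).

### 4. Even condensates

An even solution of (3) with $z_0\equiv0$ has $z_{\pm1}\equiv0$, and by induction it vanishes everywhere. Every even orbit therefore tends to zero. The same holds for the linear equation, which consequently has a Hermitian Lyapunov form $V(w)$.

Since $\frac d{dt}|o|^2\le Cr|o|^2$, the function $W=|o|^2V$ satisfies $\dot W\le-cW$ on a small ball $r\le r_0$. Choose a fixed time $T$ at which the initial mean-field orbit has $r<r_0/4$.

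By (H3) and (H4), $\mathbb E_tW=O(1/N)$ for $t\le T$, and $\mathbb P_T(r>r_0/2)=O(1/N)$. By (H1), the probability bound persists for all later times. Cut off $W$ between $r_0/2$ and $r_0$. For $t\ge T$, Eq. (9) then gives

$$\frac d{dt}\mathbb E_tW\le-c\,\mathbb E_tW+C/N.$$

Hence $\sup_t\mathbb E_t|o|^2|w|^2=O(1/N)$, which proves Theorem 3(c).

## Appendix D: Stability in odd rings

Let a prime denote deletion of the lossy site. Because $P$ has rank one, a Schur complement gives

$$\det A=\det L_+\det L_-+\kappa^2\det L_+'\det L_-'.\tag{D1}$$

The matrix $A$ has even dimension, so $\det A<0$ implies a positive eigenvalue.

### 1. Strong interactions

Write $M=2m+1$ and $\psi_j=(-1)^j\phi_j$ for $1\le j\le m$. Replacing $\phi_j$ by $|\phi_j|$ cannot lower $\mathcal E$, so we take $\phi_j\ge0$. Then $\sum\phi_j^2=u=g/2$ and $\mathcal E/2=K+I/2$, where

$$K=2\sum_{j<m}\phi_j\phi_{j+1}+\phi_m^2\le2u,\qquad I=\sum_j\phi_j^4\le u^2.$$

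Comparison with the vector supported at $m$ gives $K+I/2\ge u+u^2/2$. Hence $I\ge u^2-2u$, and some site has $\phi_k^2=u-\delta$ with $\delta\le2$. Also $\mu u=K+I$, so $u\le\mu\le u+2$.

Let $u>8$. If $k\neq m$, then

$$K+\tfrac12I-\tfrac12u^2\le2\sqrt{2\delta(u-\delta)}-\delta(u-\delta)+2\delta\le6<u,$$

a contradiction. Thus $\phi_m^2\ge u-2$, and $\phi_j^2\le2$ at all other sites.

With site $m$ deleted, $L_+\ge u-8>0$ and $L_-\ge u-4>4$. At site $m$, the diagonal entries satisfy $(L_+)_{mm}\le9-2u<0$ and $(L_-)_{mm}\ge1$. The coupling of this site to the others has squared norm at most 2.

The Schur complements at $m$ are therefore negative for $L_+$ and $L_+'$, and positive for $L_-$ and $L_-'$. Both terms of (D1) are negative, for every $\gamma$.

### 2. Weak interactions

The top eigenvalue of $-\Delta$ on odd vectors is simple. By the implicit function theorem, the maximizers for small $g$ form a single nondegenerate branch up to phase, with $\psi^2$ and $\mu$ analytic in $g$. At $g=0$ the matrix $A$ is stable, as shown in Appendix C4. Continuity completes the proof of Theorem 4(a).

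For part (b) we need the small eigenvalues of $L_\pm$. Set $\theta_j=\pi j/M-\pi/2$, and seek $\psi_j=(-1)^j\sqrt\eta\,f(\theta_j)$ with

$$\tilde\mu f(\theta)=f(\theta+\pi/M)+f(\theta-\pi/M)+\eta f(\theta)^3.$$

Expand $f=\cos\theta+\sum_{p=1}^{M-1}\eta^pf_p$, where $f_p$ contains the odd cosine harmonics from $3$ to $2p+1$. At each order, the first harmonic fixes a coefficient of

$$\tilde\mu=2\cos(\pi/M)+\tfrac34\eta+\dots$$

Harmonic $k$ is obtained by dividing by $2\cos(\pi/M)-2\cos(k\pi/M)$, which is positive for $3\le k\le2M-3$. The highest coefficient of $f_p$ is then $\beta_p$ of (13).

The first term that cannot be removed has $k=2M-1$. It leaves, in $C^1$,

$$\tilde\mu f-f(\cdot+\tfrac\pi M)-f(\cdot-\tfrac\pi M)-\eta f^3=-S\eta^{M-1}\cos((2M-1)\theta)+O(\eta^M),\tag{D2}$$

where $S=S_{M-1}$. On the lattice,

$$\cos((2M-1)\theta_j)=-\cos\theta_j,\qquad\sin((2M-1)\theta_j)=\sin\theta_j.$$

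Thus $f$ solves the lattice equation up to $O(\eta^M)$, with $\mu=\tilde\mu-S\eta^{M-1}$. By the implicit function theorem, the true profile and chemical potential agree with these up to $O(\eta^M)$. Also $g=M\eta/2+O(\eta^2)$.

Differentiate (D2) with respect to $\theta$. The even vector $v_j=(-1)^jf'(\theta_j)$ then satisfies

$$L_+v=-2MS\eta^{M-1}v+O(\eta^M).$$

At $g=0$, the operators $L_\pm$ coincide and have a simple zero eigenvalue. Its eigenvector is $(-1)^j\sqrt{2/M}\sin\theta_j$, with weight $2/M$ at the lossy site. The small eigenvalue of $L_+$ is therefore $-2MS\eta^{M-1}+O(\eta^M)$. First-order perturbation theory gives $(\frac34-\frac14)\eta+O(\eta^2)$ for that of $L_-$.

Let $\Omega>0$ be the product of the other eigenvalues at $g=0$. There $\det L_\pm'=2\Omega/M$, so (D1) becomes

$$\frac{\det A}{\Omega^2}=\frac{\gamma^2}{M^2}\big(1+O(g)\big)-MS\Big(\frac{2g}M\Big)^M\big(1+O(g)\big).$$

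Both corrections are analytic in $g$ and independent of $\gamma$. For small $\gamma$ there is consequently exactly one sign change in a fixed interval $(0,g_0)$, and it lies at (14).

It remains to exclude other instabilities. At $g=\kappa=0$, the nonzero eigenvalues of $A$ are simple and imaginary. At $\kappa=0$ they stay imaginary for small $g$, by Hamiltonian symmetry. Their $\kappa$-derivatives at the origin equal minus the weight of the corresponding mode at site 0, and these weights are nonzero. Hence these eigenvalues have negative real part for small $g$ and small $\kappa>0$.

The sum of the remaining two eigenvalues vanishes at $\kappa=0$ and equals $-\kappa(4/M+o(1))$. Their product has the sign of $\det A$. In this region, $A$ is therefore stable exactly when $\det A>0$. This proves Theorem 4(b). ∎
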